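\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand*{\E}{\textup E}
\newcommand*{\K}{\textup K}
\newcommand*{\KK}{\textup{KK}}
\newcommand*{\Kcoef}{\underline{\K}}
\newcommand*{\Cont}{\textup C}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Ecat}{\mathfrak E}
\newcommand*{\Boot}{\mathcal B_{\E}}
\newcommand*{\cov}{\mathcal U}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\III}{\mathbb I}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\id}{\textup{id}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\limone}{\varprojlim\nolimits^1}
\newcommand*{\into}{\rightarrowtail}
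\newcommand*{\prto}{\twoheadrightarrow}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[E-theory over a space and the Eilenberg swindle]{E-theory over topological spaces\\ and the Eilenberg swindle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Dadarlat and Meyer on \(\E\)-theory for \(\Cst\)-algebras over a topological space. Their approximation theorem, which computes \(\E\)-theory over a second countable space from its finite quotients, follows from the Puppe sequence and an Eilenberg swindle. Their Universal Multicoefficient Theorem over totally disconnected spaces then follows from a projective resolution built inside the \(\E\)-theory category, without any classification theory.
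\end{abstract}

\maketitle

\section{Introduction}

Kirchberg's classification of non-simple purely infinite \(\Cst\)-algebras~\cite{Kirchberg} raises the problem of computing bivariant \(\K\)-groups that respect ideals. Marius Dadarlat and Ralf Meyer~\cite{DM} approach it through groups \(\E_*(X;A,B)\), defined for separable \(\Cst\)-algebras \(A\) and~\(B\) over a second countable space~\(X\). They prove two main results about these groups. We reprove both in full generality.

The first result concerns the finite quotients~\(X_n\) of~\(X\) determined by the first \(n\) members of a countable basis. It is a natural exact sequence
\begin{equation}
  \label{eq:intro_approx}
  \limone \E_{*+1}(X_n;A,B) \into \E_*(X;A,B) \prto \varprojlim \E_*(X_n;A,B),
\end{equation}
see \cite[Theorem~3.2]{DM}. The original proof organises asymptotic morphisms into quasi-topological spaces and extends a theorem of Vogt~\cite{Vogt} to such spaces. It then compares a limit with a homotopy limit by reparametrising two-parameter families.

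We work instead with the relative groups of the forgetful maps \(\E_*(X;A,B)\to\E_*(X_n;A,B)\). By homological algebra, \eqref{eq:intro_approx} follows if \(\varprojlim\) and \(\limone\) of the relative groups vanish. Now a relative cycle is contractible as long as only the first \(n\) ideals are taken into account. So it may be switched off during a long initial time interval, with an error that tends to zero as \(n\to\infty\). This makes infinite orthogonal sums of relative cycles converge, and the Eilenberg swindle kills both limits. The argument starts from the definitions and uses neither composition of asymptotic morphisms nor excision.

The second result is the Universal Multicoefficient Theorem \cite[Theorem~6.11]{DM}. If \(X\) is totally disconnected, compact and metrisable and the ideals \(A(U)\) belong to the bootstrap class, then there is a natural exact sequence
\begin{multline}
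  \label{eq:intro_UMCT}
  \Ext_{\Cont(X,\Lambda)}\bigl(\Kcoef(A),\Kcoef(SB)\bigr) \into \E_0(X;A,B)\\
  \prto \Hom_{\Cont(X,\Lambda)}\bigl(\Kcoef(A),\Kcoef(B)\bigr).
\end{multline}
Here \(\Kcoef\) is \(\K\)-theory with coefficients and \(\Lambda\) is the ring of Bockstein operations. The proof in~\cite{DM} replaces~\(A\) by an inductive limit of locally trivial fields. This takes Kirchberg's classification theorem, weak semiprojectivity, structure theorems for continuous fields and a comparison of \(\E\)- with \(\KK\)-theory. We keep the idea of an inductive system, but ask only that its maps be arrows in \(\E\)-theory. Such a system is obtained by adding generators and killing relations, and \eqref{eq:intro_approx} shows that its homotopy colimit is~\(A\). None of the tools just listed is needed. Besides classical \(\E\)-theory, we use only the formal properties of \(\E\)-theory for \(\Cont(X)\)-algebras, which go back to Efton Park and Jody Trout~\cite{PT}.

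Our method for~\eqref{eq:intro_UMCT} is the one familiar from Brown--Adams representability~\cite{Neeman} and from homological algebra in triangulated categories~\cite{MN:Homology}. Dell'Ambrogio, Stevenson and \v S\v tov\'\i\v cek~\cite{DSS} use these ideas to reprove the case of a one-point space, which is due to Dadarlat and Loring~\cite{DL}. Gabe and Ruiz~\cite{GR} apply them over the one-point compactification of~\(\mathbb N\). Milnor sequences for other towers are obtained by concatenating homotopies in~\cite{Carrion,WY}. Ulrich Bunke~\cite{Bunke} also uses approximation by finite spaces, to identify \(\E\)-theory over a locally compact Hausdorff space with a category of sheaves. His theory is defined by a universal property, and its agreement with the groups of~\cite{DM} is not proved there.

\section{Asymptotic morphisms and sequences of ideals}
\label{sec:marked}

We recall the definition of \(\E_*(X;A,B)\) and rewrite it in terms of a sequence of ideals. Then we record two elementary tools, the Puppe sequence and a numerical test for asymptotic morphisms.

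\subsection{Marked \texorpdfstring{\(\Cst\)}{C*}-algebras}

Let \(T\defeq[0,\infty)\), \(SB\defeq\Cont_0((0,1),B)\) and \(B_\infty\defeq\Cont_{\textup b}(T,B)/\Cont_0(T,B)\), and let \(\Comp\) denote the compact operators on~\(\ell^2\). An \emph{asymptotic morphism} \(\varphi\) from \(A\) to~\(B\) is a map \(A\to\Cont_{\textup b}(T,B)\), \(a\mapsto(\varphi_t(a))_{t\in T}\), that induces a \(^*\)-homomorphism \(\dot\varphi\colon A\to B_\infty\). A \emph{homotopy} is an asymptotic morphism into \(\Cont([0,1],B)\). Asymptotic morphisms with the same~\(\dot\varphi\) are called \emph{equivalent}; linear interpolation is a homotopy between them.

A \emph{\(\Cst\)-algebra over~\(X\)} is a \(\Cst\)-algebra~\(A\) with a continuous map \(\Prim(A)\to X\). Each open set \(U\subseteq X\) determines an ideal \(A(U)\). This correspondence preserves finite intersections and turns unions into closed sums. An asymptotic morphism is \emph{approximately \(X\)-equivariant} if
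\begin{equation}
  \label{eq:equivariant}
  \lim_{t\to\infty}\dist\bigl(\varphi_t(a),B(U)\bigr)=0\qquad\text{for all \(a\in A(U)\)}
\end{equation}
holds for every open~\(U\). The homotopy classes of such asymptotic morphisms from \(SA\otimes\Comp\) to \(SB\otimes\Comp\) form the group \(\E_0(X;A,B)\). We put \(\E_k(X;A,B)\defeq\E_0(X;A,S^kB)\). By Bott periodicity these are the \(\Z/2\)-graded groups of~\cite{DM}; periodicity enters Sections \ref{sec:marked} and~\ref{sec:approx} only through this convention.

Fix a basis \(U_1,U_2,\dotsc\) for the topology of~\(X\). Let \(X_n\) be the \(\textup T_0\)-quotient of~\(X\) for the topology generated by \(U_1,\dotsc,U_n\). A \(\Cst\)-algebra over~\(X\) is then also one over~\(X_n\).

\begin{definition}
A \emph{marking} of a \(\Cst\)-algebra~\(D\) is a sequence of closed two-sided ideals \(D_1,D_2,\dotsc\). An asymptotic morphism \(\varphi\) between marked \(\Cst\)-algebras \(A\) and~\(D\) is \emph{marked} if \(\dist(\varphi_t(a),D_i)\to0\) for all~\(i\) and all \(a\in A_i\). This includes \(^*\)-homomorphisms, as constant families. The \emph{truncation} \(D^{(n)}\) is~\(D\) with the marking \(D_1,\dotsc,D_n,D,D,\dotsc\).
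\end{definition}

Markings are a special case of the systems of ideals in~\cite{Bunke}. We mark \(SD\), \(D\otimes\Comp\) and \(\Cont([0,1],D)\) by \(SD_i\), \(D_i\otimes\Comp\) and \(\Cont([0,1],D_i)\). Fix a separable marked \(\Cst\)-algebra~\(A\) and put \(A'\defeq SA\otimes\Comp\). Let \(h(D)\) be the set of marked asymptotic morphisms from \(A'\) to \(D\otimes\Comp\), up to marked homotopy. It is an Abelian group under orthogonal sum, and inverses are given by reflecting the suspension variable in~\(A'\). The usual homotopies that prove this (see \cite[\S25.4]{Blackadar}) involve only the tensor factors \(\Cont_0(0,1)\) and~\(\Comp\), so they are marked.

\begin{lemma}
\label{lem:translate}
Let \(A\) and~\(B\) be \(\Cst\)-algebras over~\(X\), marked by the ideals \(A(U_i)\) and \(B(U_i)\). Then
\[
\E_k(X;A,B)=h(S^{k+1}B),\qquad \E_k(X_n;A,B)=h(S^{k+1}B^{(n)}).
\]
\end{lemma}

\begin{proof}
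Condition~\eqref{eq:equivariant} says that \(\dot\varphi\) maps \(A(U)\) into the kernel \(N(U)\) of \(B_\infty\to(B/B(U))_\infty\). The closed ideals \(N(U)\) increase with~\(U\). They satisfy \(N(U\cap V)=N(U)\cap N(V)\), because \(B/B(U\cap V)\) embeds into \(B/B(U)\oplus B/B(V)\). Hence the open sets that satisfy~\eqref{eq:equivariant} form a topology. So approximate \(X\)-equivariance amounts to~\eqref{eq:equivariant} for all~\(U_i\), and approximate \(X_n\)-equivariance to~\eqref{eq:equivariant} for \(U_1,\dotsc,U_n\), as is also observed in~\cite{DM}. Apply this to the suspended and stabilised algebras and to homotopies.
\end{proof}

\subsection{The Puppe sequence}

The mapping cone of a marked \(^*\)-homomorphism \(p\colon B\to B'\) is
\[
C_p\defeq\{(b,f)\in B\oplus\Cont_0((0,1],B') : f(1)=p(b)\}.
\]
We mark it by its intersections with the ideals \(B_i\oplus\Cont_0((0,1],B'_i)\).

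\begin{lemma}
\label{lem:Puppe}
There is a natural exact sequence
\[
\dotsb\to h(SC_p)\to h(SB)\to h(SB')\to h(C_p)\to h(B)\to h(B').
\]
\end{lemma}

\begin{proof}
The classical argument applies (compare~\cite{Dadarlat}). An asymptotic morphism into \(C_p\otimes\Comp\) consists of an asymptotic morphism~\(\varphi\) into \(B\otimes\Comp\) and a null-homotopy of~\(p\circ\varphi\). It is marked if and only if both components are, because \(C_p/(C_p)_i\) embeds into \(B/B_i\oplus\Cont_0((0,1],B'/B'_i)\). This is exactness at \(h(B)\). Now repeat with the projection \(q\colon C_p\to B\) in place of~\(p\), and so on. The cone~\(C_q\) consists of pairs of paths \((f,g)\) in \(B'\) and~\(B\) that start at~\(0\) and satisfy \(f(1)=p(g(1))\). Concatenating \(f\) with the reverse of \(p\circ g\) is a homotopy inverse to the inclusion \(SB'\to C_q\). The next cone is identified with~\(SB\) in the same way, and the map between them becomes~\(Sp\) up to a reflection. All homotopies here are built from~\(p\) and reparametrisations of paths, so they are marked.
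\end{proof}

\subsection{Defects}
\label{sec:defects}

Choose a countable dense \(^*\)-subalgebra \(\mathcal A\subseteq A'\) over \(\Q[\textup i]\) such that \(\mathcal A\cap A'_i\) is dense in~\(A'_i\) for each~\(i\). The \emph{defects} of a map~\(f\) from~\(\mathcal A\) to a marked \(\Cst\)-algebra~\(D\) are the numbers
\begin{gather*}
\norm{f(a^*+\lambda b)-f(a)^*-\lambda f(b)},\qquad \norm{f(ab)-f(a)f(b)},\\
\max\{0,\norm{f(a)}-\norm{a}\},\qquad \dist(f(c),D_i)
\end{gather*}
for \(a,b\in\mathcal A\), \(\lambda\in\Q[\textup i]\), \(i\ge1\) and \(c\in\mathcal A\cap A'_i\). Enumerate these expressions once and for all as \(\delta_1(f),\delta_2(f),\dotsc\), so that \(\delta_k\) involves no ideal~\(D_i\) with \(i>k\).

A marked asymptotic morphism satisfies \(\delta_k(\varphi_t)\to0\) for each~\(k\). Conversely, a pointwise continuous family \(\varphi_t\colon\mathcal A\to D\) with this property induces a contractive \(^*\)-homomorphism \(\mathcal A\to D_\infty\). Its continuous extension to~\(A'\) gives a marked asymptotic morphism, unique up to equivalence. So we may and will work with families on~\(\mathcal A\).

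Three properties of defects are evident. The zero map has no defects. Each defect of a finite orthogonal sum, or of a map into \(\Cont([0,1],D)\), is the maximum of the corresponding defects of its components. Finally, \(\delta_k(\kappa\circ f)\le\delta_k(f)\) for any \(^*\)-endomorphism~\(\kappa\) of~\(D\) that preserves \(D_1,\dotsc,D_k\).

\section{Approximation by finite spaces}
\label{sec:approx}

For a projective system of Abelian groups~\(G_n\), we write~\(\sigma\) both for the maps \(G_{n+1}\to G_n\) and for the resulting shift on \(\prod G_n\). Thus \(\varprojlim G_n\) and \(\limone G_n\) are the kernel and cokernel of \(1-\sigma\). All the analysis in this article is contained in the following lemma.

\begin{lemma}
\label{lem:swindle}
Let \(D[1],D[2],\dotsc\) be markings of one \(\Cst\)-algebra~\(D\) with \(D[n+1]_i\subseteq D[n]_i\) for all \(n\) and~\(i\). Suppose that there is a pointwise continuous path of \(^*\)-endomorphisms \((\kappa_r)_{r\in[0,1]}\) of~\(D\) with \(\kappa_0=0\) and \(\kappa_1=\id\) that preserves the ideals \(D[n]_i\) for \(i\le n\). Then \(1-\sigma\) is bijective on \(\prod_n h(D[n])\).
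\end{lemma}

\begin{proof}
To shorten notation, we write \(D\) for \(D\otimes\Comp\), and we fix an isomorphism \(\Comp\otimes\Comp\cong\Comp\). Let \(\delta^n_k\) denote the defects with respect to \(D[n]\), so that \(\delta_k^n\le\delta_k^m\) for \(n\le m\). Call a marked asymptotic morphism~\(\varphi\) into \(D[m]\) \emph{\(m\)-small} if
\[
\varphi_t=0\quad\text{for \(t\le m\)},\qquad
\delta^m_k(\varphi_t)\le 1/m\quad\text{for all \(k\le m\) and all \(t\in T\).}
\]
We use the same term for homotopies.

Every marked asymptotic morphism~\(\varphi\) into \(D[m]\) is equivalent to an \(m\)-small one. Indeed, choose \(\tau\ge m\) such that \(\delta^m_k(\varphi_t)\le1/m\) for \(k\le m\) and \(t\ge\tau\); call such a time \emph{\(m\)-late} for~\(\varphi\). Let \(\chi(s)\defeq\max\{0,\min\{s,1\}\}\). The \emph{cut-off} of~\(\varphi\) at time~\(\tau\) is the family
\[
t\mapsto\kappa_{\chi(t-\tau)}\circ\varphi_t.
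\]
It vanishes for \(t\le\tau\) and agrees with~\(\varphi\) for \(t\ge\tau+1\). It is \(m\)-small because \(\kappa_r\) does not increase \(\delta_k^m\) for \(k\le m\).

Now let \(\varphi^m\) be \(m\)-small for each \(m\ge1\), and put
\[
\Phi^n_t\defeq\diag(\varphi^n_t,\varphi^{n+1}_t,\varphi^{n+2}_t,\dotsc).
\]
On a bounded time interval, only finitely many entries are non-zero. So \(\Phi^n\) is a pointwise continuous family of maps into \(D\otimes\Comp\cong D\), and
\[
\delta^n_k(\Phi^n_t)\le\sup_{m\ge n}\delta^m_k(\varphi^m_t).
\]
Given \(k\) and \(\varepsilon>0\), the terms with \(m\ge\max\{k,1/\varepsilon\}\) are at most~\(\varepsilon\) for all~\(t\). The finitely many other terms tend to~\(0\) as \(t\to\infty\). Hence \(\Phi^n\) is a marked asymptotic morphism into \(D[n]\). Splitting off the first entry gives
\begin{equation}
  \label{eq:swindle}
  [\Phi^n]=[\varphi^n]+\sigma[\Phi^{n+1}]\qquad\text{in \(h(D[n])\).}
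\end{equation}
Since the classes \([\varphi^n]\) may be prescribed arbitrarily, \(1-\sigma\) is surjective.

Finally, suppose that \(x_m=\sigma x_{m+1}\) for all~\(m\). Choose representatives~\(\psi^m\) of~\(x_m\) and homotopies \((H^m(u))_{u\in[0,1]}\) from \(\psi^m\) to~\(\psi^{m+1}\) that are marked with respect to \(D[m]\). Choose \(\tau_1\le\tau_2\le\dotsb\) so that \(\tau_m\) is \(m\)-late for~\(H^m\), and let \(\varphi^m\) be the cut-off of~\(\psi^m\) at time~\(\tau_m\). Cutting off \(H^m(u)\) at time \((1-u)\tau_m+u\tau_{m+1}\) gives an \(m\)-small homotopy from \(\varphi^m\) to~\(\varphi^{m+1}\). By the previous paragraph, applied to \(\Cont([0,1],D)\), the diagonal sum of these homotopies for \(m\ge n\) is marked with respect to \(D[n]\). It joins \(\Phi^n\) to~\(\Phi^{n+1}\). Thus \([\Phi^n]=\sigma[\Phi^{n+1}]\), and \eqref{eq:swindle} yields \(x_n=[\varphi^n]=0\).
\end{proof}

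\begin{theorem}
\label{the:approx}
Let \(X\) be a second countable topological space and let \(A\) and~\(B\) be separable \(\Cst\)-algebras over~\(X\). The forgetful maps fit into a natural extension of \(\Z/2\)-graded Abelian groups
\[
\limone \E_{*+1}(X_n;A,B) \into \E_*(X;A,B) \prto \varprojlim \E_*(X_n;A,B).
\]
\end{theorem}

\begin{proof}
Since we may replace \(B\) by~\(SB\), it suffices to treat \(*=0\). Let \(C[n]\) be the mapping cone of the identity map \(B\to B^{(n)}\). It is the \(\Cst\)-algebra \(\Cont_0((0,1],B)\) with the marking
\[
C[n]_i=\begin{cases}\Cont_0((0,1],B_i)&\text{for \(i\le n\),}\\ \{f: f(1)\in B_i\}&\text{for \(i>n\).}\end{cases}
\]
These ideals decrease with~\(n\), and the contraction \((\kappa_rf)(s)\defeq f(rs)\) preserves those with \(i\le n\). So Lemma~\ref{lem:swindle} applies to \(C[n]\) and to \(SC[n]\).

Let \(L^0\to\dotsb\to L^5\) be the product over~\(n\) of the Puppe sequences
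\[
h(S^2B)\to h(S^2B^{(n)})\to h(SC[n])\to h(SB)\to h(SB^{(n)})\to h(C[n]).
\]
This complex is exact at \(L^1,\dotsc,L^4\), and \(d\defeq1-\sigma\) is a chain map \(L\to L\). The extensions \(\im d\into L\prto\coker d\) and \(\ker d\into L\prto\im d\) therefore give isomorphisms
\begin{equation}
  \label{eq:shift}
  H^j(\coker d)\cong H^{j+1}(\im d)\cong H^{j+2}(\ker d)\qquad\text{for \(j=1,2\).}
\end{equation}
The map~\(d\) is bijective on \(L^2\) and~\(L^5\) by Lemma~\ref{lem:swindle}. On \(L^0\) and~\(L^3\), which come from constant systems, it is surjective and its kernel consists of the constant sequences. By Lemma~\ref{lem:translate}, the complex \(\coker d\) in degrees \(0,1,2\) and the complex \(\ker d\) in degrees \(2,3,4,5\) are, respectively,
\begin{gather*}
0\to\limone\E_1(X_n;A,B)\to0,\\
0\to\E_0(X;A,B)\xrightarrow{\ \rho\ }\varprojlim\E_0(X_n;A,B)\to0,
\end{gather*}
where \(\rho\) is the forgetful map. So \eqref{eq:shift} says that \(\limone\E_1(X_n;A,B)\cong\ker\rho\) and \(0\cong\coker\rho\). The complex~\(L\) and the map~\(d\) are natural for \(X\)-equivariant \(^*\)-homomorphisms in \(A\) and~\(B\), hence so is the extension.
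\end{proof}

\begin{remark}
Naturality passes automatically to the \(\E\)-theory category over~\(X\), whose arrows are composites of equivariant \(^*\)-homomorphisms and their inverses \cite[\S2.4]{DM}. We will not need this.
\end{remark}

\section{The multicoefficient theorem over totally disconnected spaces}
\label{sec:UMCT}

From now on, \(X\) is totally disconnected, compact and metrisable, and all \(\Cst\)-algebras are separable. We fix finite clopen partitions \(\cov_0=\{X\},\cov_1,\cov_2,\dotsc\) of~\(X\), each refining the previous one, with mesh tending to zero.

A \(\Cst\)-algebra over~\(X\) is the same as a \(\Cont(X)\)-algebra, and \(A(U)=1_UA\) for clopen~\(U\). Condition~\eqref{eq:equivariant} for \(U\) and \(X\setminus U\) says that \(\dot\varphi\) commutes with~\(1_U\). Hence \(\varphi\) is approximately \(X\)-equivariant if and only if \(\dot\varphi\) is \(\Cont(X)\)-linear, and we are dealing with the theory of Park and Trout~\cite{PT}. They establish the composition product, Bott periodicity and excision.

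As usual, these make the groups \(\E_0(X;A,B)\) the morphism groups of a triangulated category \(\Ecat(X)\), with translation~\(S\) and with exact triangles given by mapping cones. The axioms are checked as in the appendix of~\cite{MN:BC}, because every arrow is isomorphic to a \(^*\)-homomorphism. Indeed, given \(\varphi\), form the \(\Cont(X)\)-algebra of pairs \((a,b)\in A\oplus\Cont_{\textup b}(T,B)\) such that \(b\) lifts \(\dot\varphi(a)\). Its projection to~\(A\) has contractible kernel, and the composite of this projection with~\(\varphi\) is homotopic to \((a,b)\mapsto b(0)\) (compare \cite[\S2.5]{DM}).

Let \(\Ecat\) be the category for a one-point space. The functors \(A\mapsto A(U)\) from \(\Ecat(X)\) to~\(\Ecat\) preserve exact triangles. We have \(\E_*(\C,D)=\K_*(D)\), and countable direct sums are coproducts in~\(\Ecat\) by \cite[Proposition~7.1]{GHT}. The \emph{bootstrap class}~\(\Boot\) is the localising subcategory of~\(\Ecat\) generated by~\(\C\). It contains all separable \(\Cst\)-algebras of type~I (see \cite[\S22.3]{Blackadar}).

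\begin{lemma}
\label{lem:formal}
The category \(\Ecat(X)\) has the following properties.
\begin{enumerate}
\item If \(Z(U)\cong0\) in~\(\Ecat\) for all clopen~\(U\), then \(Z\cong0\) in \(\Ecat(X)\).
\item Countable direct sums are coproducts.
\item For clopen~\(U\), restriction to constant functions is an isomorphism \(\E_*(X;\Cont(U,D),B)\cong\E_*(D,B(U))\).
\end{enumerate}
\end{lemma}

\begin{proof}
Use the basis of~\(X\) that lists the members of \(\cov_0,\cov_1,\dotsc\) in order. The discrete spaces~\(\cov_n\) are then cofinal among the finite quotients, and
\[
\E_*(\cov_n;A,B)=\prod_{U\in\cov_n}\E_*\bigl(A(U),B(U)\bigr).
\]
In the situation of~(1), Theorem~\ref{the:approx} gives \(\E_0(X;Z,Z)=0\). For~(2), the map \(\E_*(X;\bigoplus A_j,B)\to\prod\E_*(X;A_j,B)\) is bijective with \(\cov_n\) in place of~\(X\). Since \(\varprojlim\) and \(\limone\) commute with products, Theorem~\ref{the:approx} and the Five Lemma show that it is bijective for~\(X\). For~(3), \(\Cont(X)\)-linear \(^*\)-homomorphisms \(\Cont(U)\otimes D\to B_\infty\) correspond bijectively to \(^*\)-homomorphisms \(D\to1_UB_\infty=B(U)_\infty\). Apply this to the suspended and stabilised algebras and to homotopies.
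\end{proof}

By~(3), \(D\mapsto\Cont(U,D)\) is a functor \(\Ecat\to\Ecat(X)\), left adjoint to \(B\mapsto B(U)\).

Next we recall \(\K\)-theory with coefficients. Let \(\mathcal P\) consist of~\(0\) and the prime powers. Put \(\III_0\defeq\C\), and for \(p\ne0\) let \(\III_p\) be the mapping cone of the unital map \(\C\to\mathbb M_p(\C)\). These algebras are nuclear, so \(\KK_*(\III_p,D)=\E_*(\III_p,D)\). Define
\[
\Kcoef(D)\defeq\bigoplus_{p\in\mathcal P}\E_*(\III_p,D),\qquad
\Lambda\defeq\bigoplus_{p,q\in\mathcal P}\E_*(\III_p,\III_q).
\]
The functor~\(\Kcoef\) is homological and, like \(\K_*\), commutes with direct sums and inductive limits. Let \(x_p\in\Lambda\) be the class of the identity map of~\(\III_p\), and let \(R\defeq\Cont(X,\Lambda)\) be the ring of locally constant functions \(X\to\Lambda\). By a \emph{module} we mean a \(\Z/2\)-graded left \(R\)-module~\(M\) with \(M=\bigoplus_p x_pM\); module maps preserve the grading. If \(A\) is a \(\Cont(X)\)-algebra, then the composition product and the projections \(A\to A(U)\) make \(\Kcoef(A)\) a module. So we get a map
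\[
\gamma\colon\E_0(X;A,B)\to\Hom_R\bigl(\Kcoef(A),\Kcoef(B)\bigr).
\]

\begin{definition}
A \(\Cst\)-algebra has \emph{finite type} if it is a finite direct sum of algebras \(\III_p\) and~\(S\III_p\). A \(\Cont(X)\)-algebra is \emph{free} if it is a countable direct sum of algebras \(\Cont(U,F)\) with \(U\) clopen and \(F\) of finite type.
\end{definition}

\begin{lemma}
\label{lem:finite}
Let \(D\in\Boot\). If \(\K_*(D)=0\), then \(D\cong0\) in~\(\Ecat\). If \(\K_*(D)\) is finitely generated, then \(D\) is isomorphic in~\(\Ecat\) to an algebra of finite type.
\end{lemma}

\begin{proof}
If \(\K_*(D)=0\), then the algebras \(D'\) with \(\E_*(D',D)=0\) form a localising subcategory that contains~\(\C\), and hence~\(D\). For \(p\neq0\), the exact triangle \(S\C\xrightarrow{p}S\C\to\III_p\to\C\) shows that \(\K_*(\III_p)\) is \(\Z/p\) in degree~\(1\), and that its generator may be mapped to any element of \(\K_1(D)\) annihilated by~\(p\). If \(\K_*(D)\) is finitely generated, decompose it into cyclic groups \(\Z/p\) with \(p\in\mathcal P\). This yields an arrow \(F\to D\) with \(F\) of finite type that is bijective on~\(\K_*\). Its cone vanishes by the first assertion.
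\end{proof}

\begin{lemma}
\label{lem:free}
If \(P\) is free, then \(\Kcoef(P)\) is projective, and the map \(\gamma\colon\E_0(X;P,B)\to\Hom_R(\Kcoef(P),\Kcoef(B))\) is bijective for all~\(B\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:formal}(2) and suspension, we may assume \(P=\Cont(U,\III_p)\). Then \(\Kcoef(P)=\Cont(U,\Lambda x_p)=Re\) for the idempotent \(e\defeq1_Ux_p\), which is the class of the inclusion of the constant functions. So \(\Kcoef(P)\) is projective, and evaluation at~\(e\) identifies \(\Hom_R(Re,\Kcoef(B))\) with the even part of \(e\Kcoef(B)\), that is, with \(\E_0(\III_p,B(U))\). This identifies \(\gamma\) with the isomorphism in Lemma~\ref{lem:formal}(3).
\end{proof}

\begin{proposition}
\label{pro:resolution}
Let \(A\) be a \(\Cont(X)\)-algebra with \(A(U)\in\Boot\) for all clopen~\(U\). Then there is an exact triangle \(P\xrightarrow{d}P\xrightarrow{q}A\to SP\) in \(\Ecat(X)\) such that \(P\) is free and \(\Kcoef(d)\) is injective.
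\end{proposition}

\begin{proof}
List the homogeneous elements of the countable group \(\K_*(A)\) as \(y_1,y_2,\dotsc\). For each \(U\in\cov_n\), we construct an algebra \(F^n_U\) of finite type and an arrow \(f^n_U\colon F^n_U\to A(U)\) in~\(\Ecat\), starting from \(F^0_X=0\).

Let \(V\in\cov_{n+1}\) be contained in \(U\in\cov_n\), and let \(f\) be the composite \(F^n_U\to A(U)\to A(V)\). The kernel of \(\K_*(f)\) is finitely generated. So it is the image on \(\K\)-theory of an arrow \(G\to F^n_U\), where \(G\) is a finite direct sum of copies of \(\C\) and~\(S\C\). The composite \(G\to A(V)\) is zero. Hence \(f\) factors through the cone of \(G\to F^n_U\), which we may take of finite type by Lemma~\ref{lem:finite}. Let \(F^{n+1}_V\) be the direct sum of this cone and one copy of \(\C\) or~\(S\C\), mapped to \(A(V)\) by the class \(1_Vy_{n+1}\). We obtain a factorisation
\[
f\colon F^n_U\xrightarrow{\ g^n_V\ }F^{n+1}_V\xrightarrow{\ f^{n+1}_V\ }A(V)
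\]
such that \(\K_*(g^n_V)\) annihilates the kernel of \(\K_*(f)\) and the image of \(\K_*(f_V^{n+1})\) contains \(1_Vy_{n+1}\).

Put \(P_n\defeq\bigoplus_{U\in\cov_n}\Cont(U,F^n_U)\). The arrows \(f^n_U\) are adjoint to an arrow \(f_n\colon P_n\to A\). Since \(\Cont(U,F^n_U)=\bigoplus_{V\subseteq U}\Cont(V,F^n_U)\), the arrows \(\Cont(V,g^n_V)\) combine to \(g_n\colon P_n\to P_{n+1}\). The factorisations above say that \(f_{n+1}\circ g_n=f_n\).

We claim that the induced map \(\varinjlim\K_*(P_n)\to\K_*(A)\) is bijective. It is surjective because \(f_n\) hits~\(y_n\). An element \(\xi\) of \(\K_*(P_n)\) is a family of locally constant functions \(U\to\K_*(F^n_U)\), and the connecting maps act pointwise on such functions. After increasing~\(n\), we may therefore assume that \(\xi\) has a constant value~\(\xi_U\) on each \(U\in\cov_n\). If \(\xi\) maps to zero in \(\K_*(A)=\bigoplus_U\K_*(A(U))\), then \(f^n_U\) annihilates~\(\xi_U\) for each~\(U\). So \(g^n_V\) annihilates~\(\xi_U\) for each \(V\subseteq U\), and \(\xi\) maps to zero in \(\K_*(P_{n+1})\). This proves the claim.

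Let \(P\defeq\bigoplus P_n\) and let \(d\colon P\to P\) be the identity minus the shift given by the~\(g_n\). Like any map of this form on a direct sum, \(\Kcoef(d)\) is injective. Hence the cone~\(\tilde A\) of~\(d\) satisfies \(\K_*(\tilde A)=\coker\K_*(d)=\varinjlim\K_*(P_n)\). The arrow \((f_n)\colon P\to A\) has zero composite with~\(d\), so it factors through some \(\theta\colon\tilde A\to A\). By the claim, the cone~\(Z\) of~\(\theta\) has \(\K_*(Z)=0\).

Let \(U\) be clopen. Then \(\K_*(Z(U))=0\), because \(Z(U)\) is a direct summand of~\(Z\). Moreover, \(Z(U)\in\Boot\), because \(A(U)\) and the type~I algebra \(P(U)\) belong to~\(\Boot\). So \(Z(U)\cong0\) by Lemma~\ref{lem:finite}. Lemma~\ref{lem:formal}(1) gives \(Z\cong0\), that is, \(\theta\) is invertible.
\end{proof}

\begin{theorem}
\label{the:UMCT}
Let \(X\) be a totally disconnected compact metrisable space, and let \(A\) and~\(B\) be separable \(\Cont(X)\)-algebras. Suppose that \(A(U)\in\Boot\) for all clopen \(U\subseteq X\). With \(R=\Cont(X,\Lambda)\), there is a natural exact sequence
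\[
\Ext_R\bigl(\Kcoef(A),\Kcoef(SB)\bigr)\into\E_0(X;A,B)\overset{\gamma}{\prto}\Hom_R\bigl(\Kcoef(A),\Kcoef(B)\bigr).
\]
\end{theorem}

The hypothesis holds, in particular, for the bootstrap class \(\Boot(X)\) of~\cite{DM}, which requires \(A(U)\in\Boot\) for all open~\(U\).

\begin{proof}
Take the triangle from Proposition~\ref{pro:resolution}. Since \(\Kcoef(d)\) is injective, we get an extension \(\Kcoef(P)\into\Kcoef(P)\prto\Kcoef(A)\), which is a projective resolution by Lemma~\ref{lem:free}. The triangle also gives an exact sequence
\[
\E_1(X;P,B)\xrightarrow{d^*}\E_1(X;P,B)\to\E_0(X;A,B)\xrightarrow{q^*}\E_0(X;P,B)\xrightarrow{d^*}\E_0(X;P,B).
\]
By Lemma~\ref{lem:free}, the cokernel of the first map is \(\Ext_R(\Kcoef(A),\Kcoef(SB))\) and the kernel of the last map is \(\Hom_R(\Kcoef(A),\Kcoef(B))\). Under the latter identification, \(q^*\) becomes~\(\gamma\). This is the desired sequence, and it is clearly natural in~\(B\).

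Let \(\alpha\colon A\to\hat A\) be an arrow to another algebra as in the theorem, with a triangle \(\hat P\to\hat P\to\hat A\to S\hat P\) of the same kind. By Lemma~\ref{lem:free}, \(\alpha\circ q\) lifts to an arrow \(P\to\hat P\). The resulting commuting square extends to a morphism of triangles, which induces a chain map of projective resolutions over \(\Kcoef(\alpha)\). This proves naturality in~\(A\). Taking \(\alpha=\id\) shows that the sequence does not depend on the triangle.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blackadar}
B.~Blackadar, \emph{\(K\)-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{Bunke}
U.~Bunke, \emph{\(E\)-theory of \(X\)-\(C^*\)-algebras and functor formalisms} (2026), arXiv:2605.19863.

\bibitem{Carrion}
J.~R.~Carri\'on, \emph{A Milnor exact sequence for \(E\)-theory} (2026), arXiv:2608.06496.

\bibitem{Dadarlat}
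M.~Dadarlat, \emph{A note on asymptotic homomorphisms}, \(K\)-Theory \textbf{8} (1994), 465--482.

\bibitem{DL}
M.~Dadarlat and T.~A.~Loring, \emph{A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. \textbf{84} (1996), 355--377.

\bibitem{DM}
M.~Dadarlat and R.~Meyer, \emph{E-theory for \(C^*\)-algebras over topological spaces}, J. Funct. Anal. \textbf{263} (2012), 216--247, arXiv:0912.0283.

\bibitem{DSS}
I.~Dell'Ambrogio, G.~Stevenson and J.~\v S\v tov\'\i\v cek, \emph{Gorenstein homological algebra and universal coefficient theorems}, Math. Z. \textbf{287} (2017), 1109--1155.

\bibitem{GR}
J.~Gabe and E.~Ruiz, \emph{Classification of tight \(C^*\)-algebras over the one-point compactification of \(\mathbb N\)} (2013), arXiv:1311.2821.

\bibitem{GHT}
E.~Guentner, N.~Higson and J.~Trout, \emph{Equivariant \(E\)-theory for \(C^*\)-algebras}, Mem. Amer. Math. Soc. \textbf{148} (2000), no.~703.

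\bibitem{Kirchberg}
E.~Kirchberg, \emph{Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren}, \(C^*\)-algebras (M\"unster, 1999), Springer, 2000, pp.~92--141.

\bibitem{MN:BC}
R.~Meyer and R.~Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology \textbf{45} (2006), 209--259.

\bibitem{MN:Homology}
R.~Meyer and R.~Nest, \emph{Homological algebra in bivariant \(K\)-theory and other triangulated categories.~I}, Triangulated categories, London Math. Soc. Lecture Note Ser. 375, Cambridge University Press, 2010, pp.~236--289.

\bibitem{Neeman}
A.~Neeman, \emph{On a theorem of Brown and Adams}, Topology \textbf{36} (1997), 619--645.

\bibitem{PT}
E.~Park and J.~Trout, \emph{Representable \(E\)-theory for \(C_0(X)\)-algebras}, J. Funct. Anal. \textbf{177} (2000), 178--202.

\bibitem{Vogt}
R.~M.~Vogt, \emph{On the dual of a lemma of Milnor}, Proceedings of the Advanced Study Institute on Algebraic Topology (Aarhus, 1970), vol.~III, pp.~632--648.

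\bibitem{WY}
R.~Willett and G.~Yu, \emph{Controlled \(KK\)-theory and a Milnor exact sequence}, Doc. Math. \textbf{31} (2026), 503--581.

\end{thebibliography}

\end{document}
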